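\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ddb}{\ii\partial\bar\partial}
\newcommand{\hth}{\hat\theta}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Aff}{\operatorname{Aff}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

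\title{The range of the coupling constant for extremal metrics with $B$-field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the extremal scalar curvature equation with $B$-field of Scarpa and Stoppa on every compact K\"ahler manifold with an extremal metric, for $B$-field classes close to the line spanned by the K\"ahler class. The coupling constant may be as large as the inverse square of the distance to this line, and we show that this order is optimal in each dimension. On surfaces, for $B$-field classes of nonzero degree, we determine the admissible coupling constants exactly. In the toric case they are given by a stability condition on the moment polygon.
\end{abstract}

\section{Motivation and results}

Let $X$ be a compact connected K\"ahler manifold of dimension $n\geq2$. Mirror symmetry leads one to consider complexified K\"ahler classes $[\ii\omega+B]$, where $\omega$ is a K\"ahler form and $B$ is a closed real $(1,1)$-form. Building on \cite{SchS}, Scarpa and Stoppa \cite{SS} proposed to select representatives of such classes as follows.

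\begin{definition}
Fix a coupling constant $\gamma\geq0$ (denoted by $|\gamma|$ in \cite{SS}). The \emph{extremal equation with $B$-field} is the system
\begin{equation}\label{main}
(\omega+\ii B)^n=e^{\ii\hth}\,r\,\omega^n,\qquad s(\omega)-\gamma r=\xi,
\end{equation}
for $\omega$ and $B$ in given classes. Here $\hth$ is a real constant, $r$ is a positive function, $s(\omega)=\Lambda_\omega\Ric(\omega)$, and $\nabla^{1,0}_\omega\xi$ is required to be holomorphic. If $\xi$ is required to be constant, \eqref{main} is the \emph{cscK equation with $B$-field}.
\end{definition}

The first condition in \eqref{main} is the deformed Hermitian Yang--Mills (dHYM) equation, and $e^{\ii\hth}$ is determined by the classes. The main existence result of \cite{SS} is Theorem 1.11 there. It assumes that $X$ is toric, that $n\leq3$, and that $[\omega]$ is uniformly $K$-stable with constant $\lambda$. For small $\epsilon$ it solves \eqref{main} when $[B]$ lies in a ball of radius $\kappa\epsilon\delta$ around $\kappa\epsilon[\omega]$, where $\kappa,\delta$ are fixed, and
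\begin{equation}\label{old}
0\leq\gamma<\frac{\hat s\,\lambda}{2(1-\lambda)}\,\epsilon^{-1},
\end{equation}
where $\hat s$ is the average scalar curvature. For toric manifolds of higher dimension, \cite{SS} obtains only an unspecified positive value of $\gamma$. Our aim is to find the true range of $\gamma$.

\subsection{Existence results}

Throughout, we write
\[
[B]=\tau[\omega]+\beta,\quad \beta\cdot[\omega]^{n-1}=0,\qquad \rho=\sqrt{1+\tau^2},\qquad \|\beta\|^2=-\frac{\beta^2\cdot[\omega]^{n-2}}{[\omega]^n}.
\]
By the Hodge index theorem, $\|\cdot\|$ is a norm on primitive classes.

\begin{thm}\label{A}
Suppose that $[\omega]$ contains an extremal metric. There is $c>0$, depending only on $(X,[\omega])$, such that \eqref{main} is solvable for all $\tau\in\R$, $\beta$ and $\gamma\geq0$ with
\[
\|\beta\|\leq c\rho,\qquad \gamma\,\rho^{n-2}\|\beta\|^2\leq c.
\]
The solution satisfies $|B-\tau\omega|_\omega\leq c^{-1}\|\beta\|$.
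\end{thm}

A uniformly $K$-stable toric class contains a cscK metric (see \cite{CC} and \cite[Section 4]{SS}). So Theorem \ref{A} contains the theorem of \cite{SS}, and replaces $\epsilon^{-1}$ by $\epsilon^{-2}$ in \eqref{old}. It needs no torus action, no bound on the dimension and no smallness of $\tau$. For fixed $[\omega]$, the order $\epsilon^{-2}$ is the one at which the K\"ahler--Yang--Mills equations of \cite{AGG} appear in the large volume limit.

\begin{cor}\label{KYM}
In Theorem \ref{A}, fix $[B]$ and $\hat\gamma\geq0$ with $\hat\gamma\|\beta\|^2<c$. For small $\epsilon>0$ there are solutions $(\omega_\epsilon,B_\epsilon)$ of \eqref{main}, with $[B_\epsilon]=\epsilon[B]$ and $\gamma=\hat\gamma\epsilon^{-2}$, such that $(\omega_\epsilon,\epsilon^{-1}B_\epsilon)$ converges smoothly as $\epsilon\to0$. The limit satisfies $\Lambda_\omega B=n\tau$, and $s(\omega)-\frac{\hat\gamma}{2}|B|^2_\omega$ is a holomorphy potential.
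\end{cor}

The range of $\gamma$ in Theorem \ref{A} is optimal up to the value of $c$, in every dimension and for every $\tau$, already among toric K\"ahler--Einstein manifolds.

\begin{thm}\label{B}
Let $Y$ be the del Pezzo surface of degree six, $X=Y\times(\PP^1)^{n-2}$ and $[\omega]=c_1(X)$. There are a primitive class $\beta_0\neq0$ and constants $c',C>0$ with the following property. If $\tau\in\R$, $\beta\in\R\beta_0$ and
\[
\|\beta\|\leq c'\rho,\qquad \gamma\,\rho^{n-2}\|\beta\|^2>C,
\]
then \eqref{main} has no solution.
\end{thm}

Theorem \ref{A} and Corollary \ref{KYM} are proved in Section \ref{secAll}, and Theorem \ref{B} in Section \ref{secNon}.

\subsection{The exact range on surfaces}

Let $G$ be the reduced automorphism group of $X$, and fix a maximal compact torus $T\subset G$. For a $T$-invariant K\"ahler form $\omega$, let $m_\omega$ be the moment map with mean zero. Its image $P$ and the measure $(m_\omega)_*\omega^n$ depend only on $[\omega]$. Let $\Aff$ be the space of affine functions on $P$.

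For a $T$-invariant dHYM pair $(\omega,B)$, we write the $L^2$-projections of $s(\omega)$ and $r$ onto $m_\omega^*\Aff$ as $\ell_s(m_\omega)$ and $\ell_r(m_\omega)$. The functions $\ell_s,\ell_r\in\Aff$ depend only on the classes (Lemma \ref{fut}). They encode the two terms of the Futaki invariant of \cite{SS}, and are constant when $G$ is trivial. The average of $r$ is denoted by $\bar r$.

Now let $n=2$ and $\tau\neq0$; the latter is equivalent to $\sin\hth\neq0$. The dHYM equation is solvable, for any given $\omega$, exactly when
\[
[\chi]=\cos\hth\,[\omega]+\sin\hth\,[B]
\]
is a K\"ahler class (\cite{JY}; see Section \ref{secEq}). Assume this. Write $\omega_\phi=\omega_0+\ddb\phi$ for $T$-invariant K\"ahler potentials, $m_\phi$ for the moment map, and $r_\phi$ for the function $r$ of the corresponding dHYM solution. We define functionals vanishing at $\phi=0$ by
\[
d\M=-\int_X\dot\phi\,\big(s(\omega_\phi)-\ell_s(m_\phi)\big)\omega_\phi^2,\qquad
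d\cR=\int_X\dot\phi\,\big(r_\phi-\ell_r(m_\phi)\big)\omega_\phi^2,
\]
and put $\M_\gamma=\M+\gamma\cR$. Thus $\M$ is the relative $K$-energy. Finally, letting $D$ run over the irreducible curves in $X$, we set
\[
\mu_D=\frac{[\chi]\cdot D}{[\omega]\cdot D},\qquad
N=\max\Big\{0,\ \sup_D\frac1{\mu_D}\Big(\Big(\frac{\beta\cdot D}{[\omega]\cdot D}\Big)^2-\|\beta\|^2\Big)\Big\}<\infty.
\]
We have $N=0$ if and only if the two classes $\|\beta\|[\omega]\pm\beta$ are nef.

\begin{thm}\label{C}
Let $X$ be a surface and suppose that $[\omega]$ contains an extremal metric. Let $[B]$ be any class such that $\tau\neq0$ and $[\chi]$ is K\"ahler, and set
\[
\gamma^*=\sup\{\gamma\geq0:\ \M_\gamma\text{ is bounded below}\}.
\]
\begin{enumerate}
\item[(i)] Equation \eqref{main} is solvable if and only if $0\leq\gamma<\gamma^*$.
\item[(ii)] We have $\gamma^*\geq c/N$, with $c>0$ depending only on $(X,[\omega])$. If $N=0$, then $\gamma^*=\infty$ and $\ell_r$ is constant.
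\item[(iii)] If $N>0$ and $\ell_r$ is constant, then $\gamma^*<\infty$.
\end{enumerate}
In particular, if $[\omega]$ contains a cscK metric, the cscK equation with $B$-field is solvable for every $\gamma\geq0$ if and only if both classes $\|\beta\|[\omega]\pm\beta$ are nef.
\end{thm}

For toric surfaces we can compute $\gamma^*$ on the polygon. Let $Q$ be a moment polygon of $[\chi]$, with support function $h_Q$; it has the same area as $P$. Let $\nu$ be the primitive outer normal of $\partial P$, and $d\sigma$ the lattice boundary measure. Put
\begin{align*}
\cL(f)&=\int_{\partial P}f\,d\sigma-\int_P\ell_sf\,dy,\\
\cT(f)&=\sup_\pi\int_{P\times Q}\langle\nabla f(y),q\rangle\,d\pi(y,q)-\int_{\partial P}f\,h_Q(\nu)\,d\sigma+\int_P\ell f\,dy.
\end{align*}
Here $\pi$ runs over the positive measures whose two marginals are Lebesgue measure, and $\ell=2\cos\hth+\sin^2\hth\,\ell_r$. We will see that $\ell$ is the unique affine function for which $\cT$ vanishes on $\Aff$.

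\begin{thm}\label{D}
If $X$ is toric in Theorem \ref{C}, then
\[
\gamma^*=\sin^2\hth\;\inf\Big\{\frac{\cL(f)}{-\cT(f)}:\ f\in C^\infty(P)\text{ convex},\ \cT(f)<0\Big\}.
\]
If moreover $[\omega]$ is uniformly $K$-stable with constant $\lambda$, then
\[
\gamma^*\geq\frac{\hat s\,\lambda}{(1-\lambda)\,(N+\bar r-\min_P\ell_r)}.
\]
\end{thm}

The last bound is an explicit counterpart of \eqref{old}, with no smallness assumption on $[B]$. Theorems \ref{C} and \ref{D} are proved in Sections \ref{secSurf} and \ref{secNon}. They rely on the estimates of Section \ref{secEst} and the openness result of Section \ref{secOpen}.

\subsection{Related work and remaining questions}

Deformation of extremal metrics by the implicit function theorem goes back to LeBrun and Simanca \cite{LS}, and was applied to coupled equations in \cite{AGG,SchS}. What gives the optimal range in Theorem \ref{A} is a normal form for \eqref{main} in which the term linear in $\beta$ has cancelled, uniformly in $\tau$.

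Scarpa \cite{Sc} introduced a $K$-energy for the cscK equation with $B$-field, computed its Hessian, and proved reductivity and uniqueness results. Our $\M_\gamma$ and Section \ref{secOpen} adapt his functional and his computation to the extremal case.

It was observed in \cite{SS} that on a surface \eqref{main} is a form of the coupled cscK system of Datar and Pingali \cite{DP}. For that system, Futaki and Shi \cite{FS1,FS2} study the $K$-energy and prove that existence implies coercivity and uniform $K$-stability. In \cite{FS2} they announce a priori estimates and the converse implication to coercivity. That work was not available to us, and should be expected to overlap with Proposition \ref{est}, which we deduce from the estimates of Chen and Cheng \cite{CC}.

The natural complete statement would be Theorem \ref{C}(i) in all dimensions, and we do not prove it. For $n\geq3$, and for surfaces with $\tau=0$, we obtain only the optimal order given by Theorems \ref{A} and \ref{B}. In those cases $r$ is not an affine function of the trace of a closed form, and the argument of Section \ref{secEst} does not apply.

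\section{Arbitrary dimension}\label{secAll}

In this Section we prove Theorem \ref{A} and Corollary \ref{KYM}. By Calabi's theorem \cite{Ca} we may take the extremal metric $\omega_0$ to be $T$-invariant, so that $s(\omega_0)=\ell_s(m_0)$. If $\beta=0$, the pair $(\omega_0,\tau\omega_0)$ solves \eqref{main} for every $\gamma$. We therefore assume $\beta\neq0$.

\subsection{A normal form}

Write $\tau=\cot\alpha$ with $\alpha\in(0,\pi)$, so that $\rho=1/\sin\alpha$. Write $\beta=\rho\delta\eta$ with $\|\eta\|=1$ and $\delta>0$. Let $b_\eta$ be the $\omega_0$-harmonic representative of $\eta$, which is $T$-invariant and trace-free. We look for solutions of the form
\[
\omega=\omega_\phi,\qquad B=\tau\omega+\rho\delta\,b,\qquad b=b_\eta+\ddb\psi.
\]
If $\nu_j$ are the eigenvalues of $b$ with respect to $\omega$, then
\[
\frac{(\omega+\ii B)^n}{\omega^n}=(\ii\rho e^{-\ii\alpha})^n\prod_j(1+e^{\ii\alpha}\delta\nu_j).
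\]
For $|\delta\nu_j|<1$, differentiating the logarithm of each factor shows that the product equals $\exp(e^{\ii\alpha}\delta\,\Phi+\delta^2\Psi)$, where
\[
\Phi=\sum_j\int_0^{\nu_j}\frac{dx}{1+2\delta x\cos\alpha+\delta^2x^2},\qquad
\Psi=\sum_j\int_0^{\nu_j}\frac{x\,dx}{1+2\delta x\cos\alpha+\delta^2x^2}.
\]
These are traces of convergent power series in $\omega^{-1}b$. Hence they are analytic in $(\alpha,\delta,\omega,b)$, also at $\delta=0$ and at $\alpha=0,\pi$. At $\delta=0$ they equal $\Lambda_\omega b$ and $\frac12|b|^2_\omega$.

The dHYM equation says that $\Phi$ is a constant $a$, and in that case
\[
r=\rho^ne^{a\delta\cos\alpha}e^{\delta^2\Psi}.
\]
Set $\kappa=\gamma\rho^n\delta^2=\gamma\rho^{n-2}\|\beta\|^2$. It follows that \eqref{main} holds if
\begin{equation}\label{normal}
\Phi-a=0,\qquad s(\omega_\phi)-\kappa\,e^{a\delta\cos\alpha}\,\frac{e^{\delta^2\Psi}-1}{\delta^2}-l(m_\phi)=0
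\end{equation}
for some $a\in\R$ and $l\in\Aff$. Indeed, the middle term differs from $\gamma r$ by a constant.

\subsection{Proof of Theorem \ref{A} and Corollary \ref{KYM}}

We work with $T$-invariant functions. Take $\phi\in C^{4,1/2}$ orthogonal to $m_0^*\Aff$, and $\psi\in C^{2,1/2}$ with mean zero. The left hand sides of \eqref{normal} define a smooth map of $(\phi,\psi,a,l)$ with values in $C^{0,1/2}\times C^{0,1/2}$. It depends smoothly on the parameters $(\alpha,\eta,\delta,\kappa)$, also across $\delta=0$.

When $\delta=\kappa=0$, this map vanishes at $(0,0,0,\ell_s)$ for all $\alpha$ and $\eta$. Its differential there is
\[
(f,g,\dot a,\dot l)\mapsto\big(\Delta g-\langle b_\eta,\ddb f\rangle-\dot a,\ -\cD^*\cD f-\dot l(m_0)\big),
\]
where $\cD f=\bar\partial\nabla^{1,0}f$. Since $T$ is maximal, the kernel of $\cD^*\cD$ on real invariant functions is $m_0^*\Aff$. The differential is triangular, and therefore an isomorphism.

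The pair $(\alpha,\eta)$ ranges in the compact set $[0,\pi]\times\{\|\eta\|=1\}$. So the implicit function theorem gives $c>0$ and solutions of \eqref{normal} for all $(\alpha,\eta)$ and all $|\delta|,|\kappa|\leq c$. They depend continuously on the parameters, and $b$ is uniformly bounded.

The first equation is elliptic in $\psi$, so Schauder theory gives $\psi\in C^{4,1/2}$. The second then gives $\phi\in C^{6,1/2}$. Iterating, the solutions are smooth, with uniform bounds of all orders. Since $\delta=\|\beta\|/\rho$ and $B-\tau\omega=\|\beta\|b$, Theorem \ref{A} follows after decreasing $c$.

In Corollary \ref{KYM} the class $\eta$ is fixed, and $(\alpha,\delta,\kappa)\to(\pi/2,0,\hat\gamma\|\beta\|^2)$. We have $\epsilon^{-1}B_\epsilon=\tau\omega_\epsilon+\|\beta\|b_\epsilon$, and the solutions converge smoothly by the uniform bounds. At $\delta=0$, the system \eqref{normal} says that $\Lambda_\omega b$ is constant and that $s(\omega)-\frac\kappa2|b|^2=l(m_\omega)$. This is the claim. \qed

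\section{Surfaces}\label{secSurf}

In this Section we prove parts (i) and (ii) of Theorem \ref{C}, and Theorem \ref{D}. All forms and potentials are $T$-invariant. By Proposition \ref{sym}, this entails no loss of generality.

\subsection{The equations and their energy}\label{secEq}

Following \cite{JY,SS}, put $\chi=\cos\hth\,\omega+\sin\hth\,B$. Then
\[
\sin\hth\,\Imm e^{-\ii\hth}(\omega+\ii B)^2=\chi^2-\omega^2,\qquad \Imm\frac{(\omega+\ii B)^2}{\omega^2}=\Lambda_\omega B.
\]
So the dHYM equation reads $\chi^2=\omega^2$, and for a solution we have
\begin{equation}\label{trace}
\Lambda_\omega\chi=2\cos\hth+r\sin^2\hth.
\end{equation}
The form $\chi$ is definite, with $|\Lambda_\omega\chi|\geq2$. Since $r>0$, it must be positive. Conversely, if $[\chi]$ is K\"ahler, Yau's theorem \cite{Y} gives a unique solution for each $\omega$.

With $\tilde\gamma=\gamma/\sin^2\hth$, Lemma \ref{fut} turns \eqref{main} into
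\begin{equation}\label{coupled}
\chi^2=\omega^2,\qquad s(\omega)=\tilde\gamma\,\Lambda_\omega\chi+(\ell_s-\tilde\gamma\ell)(m_\omega),\qquad \ell=2\cos\hth+\sin^2\hth\,\ell_r.
\end{equation}

Fix any K\"ahler forms $\omega_0,\chi_0$ in the two classes. For $l\in\Aff$, let $E_l$ be the usual weighted energy, defined by $dE_l=\int\dot\phi\,l(m_\phi)\,\omega_\phi^2$ and $E_l(0)=0$. For K\"ahler potentials $\phi$ and $\psi$, set
\begin{multline*}
\cE(\phi,\psi)=\int_X\phi\,\chi_0\wedge(\omega_0+\omega_\phi)+\int_X\psi\,\omega_\phi^2\\
-\frac13\int_X\psi\,(\chi_0^2+\chi_0\wedge\chi_\psi+\chi_\psi^2)-E_\ell(\phi).
\end{multline*}
Its differential is
\begin{equation}\label{dE}
d\cE=\int_X\dot\phi\,\big(2\chi_\psi\wedge\omega_\phi-\ell(m_\phi)\,\omega_\phi^2\big)+\int_X\dot\psi\,(\omega_\phi^2-\chi_\psi^2).
\end{equation}
The functional $\cE$ is convex on line segments in $\psi$. It is therefore minimised in $\psi$ by the solution of $\chi_\psi^2=\omega_\phi^2$. By \eqref{trace} and \eqref{dE}, the functional $\cR$ is well defined, and
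\begin{equation}\label{minE}
\sin^2\hth\;\cR(\phi)=\min_\psi\cE(\phi,\psi)+\text{const}.
\end{equation}
The constant is zero if $\chi_0^2=\omega_0^2$. Both $\M$ and $\cR$ descend to K\"ahler forms. They are $T^\C$-invariant, by the definition of $\ell_s$ and $\ell_r$. A change of reference forms alters them by constants.

\begin{lemma}\label{slope}
Suppose that $\chi_0^2=\omega_0^2$. Let $\phi_t$, $t\in[0,1]$, be the weak geodesic from $0$ to a K\"ahler potential $\phi$. Then
\[
\cR(\phi)\geq\int_X\dot\phi_0\,\big(r_0-\ell_r(m_0)\big)\omega_0^2,\qquad
\M(\phi)\geq-\int_X\dot\phi_0\,\big(s(\omega_0)-\ell_s(m_0)\big)\omega_0^2.
\]
In particular, a solution of \eqref{coupled} minimises $\M_\gamma$.
\end{lemma}

\begin{proof}
Weak geodesics between K\"ahler potentials are $C^{1,1}$ \cite{CTW}. Each $E_l$ is affine along them, with slope $\int\dot\phi_0\,l(m_0)\,\omega_0^2$ \cite{BB,La}. The inequality for $\M$ is then the subslope inequality for the $K$-energy of Berman and Berndtsson \cite{BB}.

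For $\cR$, fix $\psi$ and let $\psi_t$ be the weak geodesic from $0$ to $\psi$ in the class $[\chi]$. The two geodesics define closed semipositive forms $\widetilde\omega$, $\widetilde\chi$ on the product of $X$ with a strip. Let $\Pi(t)$ be the sum of the first two terms of $\cE(\phi_t,\psi_t)$. On the strip, $\ddb\Pi$ is the fibre integral of $\widetilde\chi\wedge\widetilde\omega^2\geq0$, so $\Pi$ is convex.

As $t\to0$, the quotients $\phi_t/t$ and $\psi_t/t$ converge uniformly, and the wedge products converge weakly. Hence
\[
\Pi'(0)=2\int_X\dot\phi_0\,\chi_0\wedge\omega_0+\int_X\dot\psi_0\,\omega_0^2.
\]
The remaining two terms of $\cE$ are affine in $t$. It follows that
\[
\cE(\phi,\psi)\geq\int_X\dot\phi_0\,\big(\Lambda_{\omega_0}\chi_0-\ell(m_0)\big)\omega_0^2+\int_X\dot\psi_0\,(\omega_0^2-\chi_0^2).
\]
The last integral vanishes, and we conclude by \eqref{trace} and \eqref{minE}. For the final claim, take the solution as the reference pair.
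\end{proof}

\subsection{Continuity method}

Let $J(\phi)=\int\phi\,\omega_0^2-E_1(\phi)$ be Aubin's functional, and let $J_T$ be its infimum along $T^\C$-orbits. Since $[\omega]$ contains an extremal metric, \cite[Theorem 1.1]{AJL} gives $\sigma>0$ and $C$ such that
\begin{equation}\label{coer}
\M\geq\sigma J_T-C.
\end{equation}
Changing $\omega_0$ alters $J$ by a bounded amount, so $\sigma$ depends only on $(X,[\omega])$. We also recall the Chen--Tian formula: $\M$ differs from the entropy $\int\log(\omega_\phi^2/\omega_0^2)\,\omega_\phi^2$ by at most $C(1+J)$.

\begin{proof}[Proof of Theorem \ref{C}(i)]
Let $\Gamma\subset[0,\infty)$ be the set of $\gamma$ for which \eqref{main} is solvable. It contains $0$, and it is relatively open by Proposition \ref{open}. If $\gamma\in\Gamma$, then some $\gamma'>\gamma$ also lies in $\Gamma$, and $\M_{\gamma'}$ is bounded below by Lemma \ref{slope}. Thus $\Gamma\subset[0,\gamma^*)$.

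It remains to show that $\Gamma$ is closed in $[0,\gamma^*)$. Let $\gamma_j\in\Gamma$ converge to $\gamma<\gamma^*$, with solutions $\phi_j$. Choose $\gamma'>\gamma$ such that $\M_{\gamma'}$ is bounded below. By Lemma \ref{slope},
\[
0=\M_{\gamma_j}(0)\geq\M_{\gamma_j}(\phi_j)=\Big(1-\frac{\gamma_j}{\gamma'}\Big)\M(\phi_j)+\frac{\gamma_j}{\gamma'}\M_{\gamma'}(\phi_j).
\]
So $\M(\phi_j)$ is bounded above. By \eqref{coer}, after pulling back the solutions by elements of $T^\C$, we may assume that $J(\phi_j)$ is bounded. Then the entropy is bounded as well. By Proposition \ref{est}, a subsequence converges smoothly to a solution with coupling constant $\gamma$.
\end{proof}

\subsection{A lower bound for the threshold}

Put $k=2[\chi]\cdot[\omega]/[\omega]^2$, the average of $\Lambda_\omega\chi$. Then $[\chi]=\frac k2[\omega]+\sin\hth\,\beta$. Since $[\chi]^2=[\omega]^2$, we have $k^2/4=1+\sin^2\hth\,\|\beta\|^2$, and so $k\geq2$. Completing the square in $\mu_D^2-k\mu_D+1$ gives
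\begin{equation}\label{mu}
\mu_D+\mu_D^{-1}-k=\frac{\sin^2\hth}{\mu_D}\Big(\Big(\frac{\beta\cdot D}{[\omega]\cdot D}\Big)^2-\|\beta\|^2\Big).
\end{equation}
The next lemma is in the spirit of Chen's reduction of the $J$-equation on surfaces to a Monge--Amp\`ere equation \cite{Ch}.

\begin{lemma}\label{pair}
For every $N'>N$ there are K\"ahler forms $\omega_0\in[\omega]$ and $\chi_0\in[\chi]$ with $\chi_0^2=\omega_0^2$ and $r_0<\bar r+N'$.
\end{lemma}

\begin{proof}
Define $A>1$ by $A+A^{-1}=k+N'\sin^2\hth$. Consider the classes $[\chi]-A^{-1}[\omega]$ and $A[\omega]-[\chi]$. Their squares are
\[
A^{-1}(A+A^{-1}-k)[\omega]^2>0\qquad\text{and}\qquad A(A+A^{-1}-k)[\omega]^2>0.
\]
They have positive intersection with $[\omega]$, because $A^{-1}<k/2<A$. By \eqref{mu} we have $A^{-1}<\mu_D<A$, so they are positive on every curve. By the Nakai--Moishezon criterion for K\"ahler surfaces \cite{Bu,Lam}, both classes are K\"ahler.

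Yau's theorem provides K\"ahler representatives $a$ and $b$, respectively, with $b^2=A^2a^2$. Set
\[
\omega_0=\frac{a+b}{A-A^{-1}},\qquad \chi_0=\frac{Aa+A^{-1}b}{A-A^{-1}}.
\]
These forms lie in the required classes. The difference $\chi_0^2-\omega_0^2$ is a multiple of $A^2a^2-b^2=0$. The eigenvalues of $\chi_0$ with respect to $\omega_0$ lie in $(A^{-1},A)$ and have product one. Hence $\Lambda_{\omega_0}\chi_0<A+A^{-1}$, and \eqref{trace} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(ii)]
Take the pair of Lemma \ref{pair} as the reference pair. The function $r_0-\bar r$ has mean zero and is less than $N'$, so its $L^1$-norm is at most $2N'[\omega]^2$. Projection onto $\Aff$ is bounded from $L^1$ to $L^\infty$, with a norm depending only on $(X,[\omega])$. Letting $N'\to N$, we get
\[
\max_P|\ell_r-\bar r|\leq C_0N,\qquad C_0=C_0(X,[\omega]).
\]
In particular, $\ell_r$ is constant if $N=0$.

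Normalise $\sup\phi=0$. Then $\dot\phi_0\leq0$, and $\int\dot\phi_0\,\omega_0^2=E_1(\phi)\geq-J(\phi)-C$. Since $r_0-\ell_r(m_0)\leq(1+C_0)N'$, Lemma \ref{slope} gives
\[
\cR\geq-(1+C_0)N'J-C'.
\]
As $\cR$ is $T^\C$-invariant, we may replace $J$ by $J_T$. By \eqref{coer}, $\M_\gamma$ is then bounded below whenever $\gamma(1+C_0)N'\leq\sigma$. Now let $N'\to N$.
\end{proof}

\subsection{Toric surfaces}

We use the coordinates $x_j=\log|z_j|^2$ on the open orbit. There $\omega$ and $\chi$ have convex potentials $\varphi(x)$ and $\varphi'(x)$. Let $u$ be the Legendre transform of $\varphi$, so that $x=\nabla u(y)$. The form $\omega^2$ pushes forward to $8\pi^2dy$, and $\dot\phi=-\dot u$. By \cite{Do}, up to an additive constant,
\[
(8\pi^2)^{-1}\M=\mathcal F(u):=-\int_P\log\det D^2u\,dy+\cL(u).
\]

\begin{lemma}\label{OT}
If $\chi^2=\omega^2$, then for all $f\in W^{1,1}(P)\cap C(P)$ we have
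\begin{equation}\label{Tineq}
\cT(f)\geq-\sin^2\hth\int_Pf\,(r-\ell_r)\,dy,
\end{equation}
with equality if $f=u$ or $f\in\Aff$. Moreover, $\sin^2\hth\;\cR=8\pi^2\,\cT(u)+\mathrm{const}$.
\end{lemma}

\begin{proof}
The map $W=\nabla\varphi'\circ\nabla u\colon P\to Q$ is the moment map of $\chi$, written as a function of $y$. It is smooth up to the boundary, and $\langle W,\nu\rangle=h_Q(\nu)$ on $\partial P$. Also $\det DW=1$ and $\operatorname{div}W=\Lambda_\omega\chi$. So we may take $\pi=(\mathrm{id},W)_*dy$ in the definition of $\cT$. The divergence theorem and \eqref{trace} then give \eqref{Tineq}.

For affine $f$, the choice of $\pi$ is irrelevant, so equality holds and $\cT(f)=0$. For $f=u$, let $v$ be the Legendre transform of $\varphi'$. Then
\[
\langle\nabla u(y),q\rangle\leq\varphi'(\nabla u(y))+v(q),
\]
with equality when $q=W(y)$. The integral of the right hand side does not depend on $\pi$. Hence our choice of $\pi$ is optimal.

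Along a segment $u_t$ of symplectic potentials, $\cT(u_t)$ is convex in $t$. By \eqref{Tineq} and its equality case, it has the subgradient $-\sin^2\hth\int\dot u\,(r_t-\ell_r)\,dy$ at each $t$. This is continuous in $t$, so it is the derivative. Comparing with $d\cR$ gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Lemma \ref{OT}, $\M_\gamma$ is bounded below if and only if $\mathcal F+\tilde\gamma\cT$ is. Suppose that this holds, and let $f\in C^\infty(P)$ be convex. For $t\geq0$, the function $u_0+tf$ is a symplectic potential. The determinant is monotone and $\cT$ is sublinear, so
\[
(\mathcal F+\tilde\gamma\cT)(u_0+tf)\leq C+t\,(\cL+\tilde\gamma\cT)(f).
\]
Hence $(\cL+\tilde\gamma\cT)(f)\geq0$. In particular, taking $\gamma=0$, we have $\cL(f)\geq0$.

Conversely, suppose that $\cL+\tilde\gamma\cT\geq0$ on smooth convex functions. A symplectic potential $u$ is the limit, uniformly and in $W^{1,1}$, of the smooth convex functions $u((1-\epsilon)y)$. So the inequality holds for $u$ too.

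Fix $p\in(0,1)$ and put $u'=pu+(1-p)u_0$. This is a symplectic potential, and $\det D^2u'\geq p^2\det D^2u$. Therefore
\[
\mathcal F(u)+(1-p)\tilde\gamma\,\cT(u)\geq-\int_P\log\det D^2u\,dy+p\,\cL(u)\geq\mathcal F(u')-C_p.
\]
The right hand side is bounded below by \eqref{coer}. So $(1-p)\gamma\leq\gamma^*$ for all $p$, which proves the formula.

For the explicit bound, note that $\cL$ and $\cT$ are unchanged by adding affine functions. So we may assume that $f$ is normalised as in \cite[Section 4]{SS}, and in particular $f\geq0$. Uniform stability means that $\ell_s=\hat s$ and
\[
\cL(f)\geq\lambda\int_{\partial P}f\,d\sigma=\lambda\Big(\cL(f)+\hat s\int_Pf\,dy\Big).
\]
Thus $\cL(f)\geq\frac{\hat s\lambda}{1-\lambda}\int_Pf\,dy$. On the other hand, applying \eqref{Tineq} to the pairs of Lemma \ref{pair} gives
\[
-\cT(f)\leq\sin^2\hth\,\big(N+\bar r-\min_P\ell_r\big)\int_Pf\,dy.\qedhere
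\]
\end{proof}

\section{Nonexistence}\label{secNon}

In this Section we prove Theorem \ref{C}(iii) and Theorem \ref{B}.

\subsection{Destabilising curves}

We keep the setting of Theorem \ref{C}, and assume that $\ell_r$ is constant, so that $\ell=k$. We test $\M_\gamma$ on an explicit form of the deformation to the normal cone of Ross and Thomas \cite{RT}.

Let $D$ be an irreducible curve with $D^2<0$; it is necessarily $T$-invariant. Choose a defining section $\zeta$ and a Hermitian metric on $\mathcal O(D)$ such that $|\zeta|^2$ is $T$-invariant. Write $\frac{1}{2\pi}\ddb\log|\zeta|^2=[D]-\vartheta$, and set $\mu=\mu_D$.

\begin{lemma}\label{curve}
Let $x>0$ be so small that $\omega_0-x\vartheta$ and $\chi_0-x\mu^{-1}\vartheta$ are positive. Put
\[
\Sigma(x)=x^2\,([\omega]\cdot D)\,(\mu+\mu^{-1}-k)+\tfrac13x^3D^2\,(k-3\mu^{-1}+\mu^{-3}).
\]
If $\M_\gamma$ is bounded below, then $\tilde\gamma\,\Sigma(x)\leq C_1$. The constant $C_1$ depends only on $\omega_0$, $|\zeta|^2$ and $x$, and not on $[B]$.
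\end{lemma}

\begin{proof}
For $t\geq0$, set
\[
v_t=\frac1{2\pi}\log(|\zeta|^2+e^{-t}),\qquad h=\frac{e^{-t}}{|\zeta|^2+e^{-t}}=-2\pi\dot v_t.
\]
Then $\Theta:=\ddb v_t=\Xi-(1-h)\vartheta$, where
\[
\Xi=\frac{\ii}{2\pi}\,h(1-h)\,\partial\log|\zeta|^2\wedge\bar\partial\log|\zeta|^2.
\]
The form $\Xi$ is smooth, $\Xi^2=0$, and $0\leq\Xi\leq Ce^t\omega_0$. So $\phi_t=xv_t$ and $\psi_t=yv_t$, with $y=x/\mu$, are K\"ahler potentials. The entropy and the oscillation of $\phi_t$ are $O(1+t)$. By the Chen--Tian formula, $\M(\phi_t)\leq C(1+t)$.

Let $\alpha$ be a closed $(1,1)$-form and $j\geq0$. Apply Stokes' theorem to the current $h^{j+1}\frac{\ii}{2\pi}\bar\partial\log|\zeta|^2\wedge\alpha$. Since $h=1$ on $D$, and $h\to0$ boundedly away from $D$, we get
\[
(j+1)\int_Xh^j\,\Xi\wedge\alpha=[\alpha]\cdot D-\int_Xh^{j+1}\vartheta\wedge\alpha\longrightarrow[\alpha]\cdot D
\]
as $t\to\infty$. Consequently, for closed $(1,1)$-forms $\alpha,\alpha'$ and real numbers $p,p'$,
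\[
\int_Xh\,(\alpha+p\Theta)\wedge(\alpha'+p'\Theta)\longrightarrow\tfrac12\big(p\,[\alpha']+p'[\alpha]\big)\cdot D-\tfrac13pp'D^2.
\]
Inserting this in \eqref{dE}, we find that $2\pi\frac{d}{dt}\cE(\phi_t,\psi_t)$ converges to
\[
(y^2-x^2)\,[\chi]\cdot D+(kx^2-2xy)\,[\omega]\cdot D-\tfrac13D^2\,(kx^3-3x^2y+y^3)=-\Sigma(x).
\]
By \eqref{minE}, it follows that $\M_\gamma(\phi_t)\leq\big(C-\tilde\gamma\Sigma(x)/2\pi\big)t+o(t)$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(iii)]
If $N>0$, some curve satisfies $(\beta\cdot D)^2>\|\beta\|^2([\omega]\cdot D)^2$. The Hodge index theorem gives
\[
(\beta\cdot D)^2\leq\|\beta\|^2\big(([\omega]\cdot D)^2-[\omega]^2D^2\big),
\]
so $D^2<0$. By \eqref{mu}, $\Sigma(x)>0$ for small $x$, and Lemma \ref{curve} bounds $\gamma^*$.

The last sentence of the theorem follows from (i)--(iii). Indeed, if the cscK equation with $B$-field is solvable for all $\gamma$, then $\ell_s-\gamma\ell_r$ is constant for all $\gamma$, so $\ell_r$ is constant.
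\end{proof}

\subsection{Proof of Theorem \ref{B}}

The surface $Y$ is toric and K\"ahler--Einstein \cite{TY}. Its toric boundary is a cycle of $(-1)$-curves $D_1,\dots,D_6$, with $c_1\cdot D_j=1$ and $c_1^2=6$. Put
\[
\beta_0=\tfrac32\big(D_1+D_4-\tfrac13c_1(Y)\big).
\]
On $Y$, this class is primitive, $\|\beta_0\|=1$, and $\beta_0\cdot D_1=-2$. We take $\beta=\delta\beta_0$ with $\delta\neq0$.

The inversion of the open torus extends to an automorphism of $X$. It preserves $[\omega]$ and the pullback of $\beta_0$, and acts on $P$ by $y\mapsto-y$. Hence $\ell_s$ and $\ell_r$ are constant.

\emph{The case $n=2$, $\tau\neq0$.} Put $e=\delta\sin\hth$. We have $[\omega+\ii B]^2/[\omega]^2=(1+\ii\tau)^2+\delta^2$. So for $|\delta|\leq\rho/2$,
\[
|e|\leq\frac{2|\tau\delta|}{\rho^2-\delta^2}\leq\frac{3|\delta|}{\rho}.
\]
Thus $e$ is as small as we like if $c'$ is small. Moreover, $[\chi]=\sqrt{1+e^2}\,[\omega]+e\beta_0$. Fixing $\omega_0$, we can therefore choose $\chi_0\geq\frac12\omega_0$.

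For $D=D_1$ we have $\mu=\sqrt{1+e^2}-2e$, and
\begin{gather*}
\mu+\mu^{-1}-k=3e^2/\mu,\\
k-3\mu^{-1}+\mu^{-3}=(k-2)+(\mu^{-1}-1)^2(\mu^{-1}+2)=O(e^2).
\end{gather*}
So there is a fixed small $x$ such that $\Sigma(x)\geq x^2e^2$ for all small $e$. If \eqref{main} is solvable, then Proposition \ref{sym} and Lemmas \ref{slope} and \ref{curve} give
\[
\gamma\delta^2=\tilde\gamma e^2\leq C_1/x^2.
\]

\emph{The case $n=2$, $\tau=0$.} By Propositions \ref{sym} and \ref{open}, solvability persists for small $\tau\neq0$, with the same $\delta$ and $\gamma$. So the same bound holds.

\emph{The case $n\geq3$.} By Proposition \ref{sym}, a solution may be assumed $T$-invariant. Then $\xi=(\ell_s-\gamma\ell_r)(m_\omega)$ is constant. By Proposition \ref{sym} again, we may assume that $\omega$ and $B$ are invariant under $PU(2)^{n-2}$.

An invariant $2$-form has no mixed components. If it is also closed, it is the sum of a form on $Y$ and a constant linear combination of the Fubini--Study forms of the factors. Hence
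\[
\omega=\omega_Y+\omega',\qquad B=B_Y+\tau\omega',
\]
where $\omega'$ is homogeneous. It follows that $(\omega_Y,B_Y)$ solves \eqref{main} on $Y$, with coupling constant $\gamma\rho^{n-2}$. The norms of $\beta$ on $X$ and on $Y$ differ by a fixed factor, so the case $n=2$ concludes the proof. \qed

\section{A priori estimates}\label{secEst}

This Section provides the compactness used in the continuity method. Fix $T$-invariant K\"ahler forms with $\chi_0^2=\omega_0^2$ on a surface, and write $F=\log(\omega_\phi^2/\omega_0^2)$. We use the following two results.

\begin{enumerate}
\item[(CC)] (Chen--Cheng \cite[Theorem 2.3]{CC}.) Suppose that $s(\omega_\phi)=\Lambda_{\omega_\phi}\alpha+R$, where $\alpha=\alpha_0+\ddb f\geq0$ and $\sup f=0$. Let $p$ be large, depending only on the dimension, and let $p'<p$. Then $\|F+f\|_{W^{1,2p'}}$ and $\|\Delta_{\omega_0}\phi\|_{L^{p'}}$ are bounded in terms of $\omega_0$, $p$, $p'$, and upper bounds for the entropy, $\int e^{-pf}\omega_0^2$, $\sup|R|$ and $\sup|\alpha_0|$.
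\item[(LLZ)] (Li--Li--Zhang \cite[Theorem 1.2]{LLZ}.) Let $w$ be plurisubharmonic, and suppose that $\det(w_{j\bar k})$ is bounded in $C^{0,a}$ and bounded away from zero. There is $a_0<1$, depending on $a$ and the dimension, such that a $C^{1,a'}$ bound on $w$ with $a'>a_0$ implies an interior $C^{2,a}$ bound.
\end{enumerate}

\begin{prop}\label{est}
Consider $T$-invariant solutions $(\omega_\phi,\chi_\psi)$ of \eqref{coupled} with $\sup\phi=\sup\psi=0$, such that $\tilde\gamma\geq0$ and the entropy $\int F\,\omega_\phi^2$ are bounded. Then $\phi$ and $\psi$ are bounded in every $C^j$, and $\omega_\phi,\chi_\psi\geq C^{-1}\omega_0$.
\end{prop}

\begin{proof}
The function $R=(\ell_s-\tilde\gamma\ell)(m_\phi)$ is bounded, because $m_\phi$ takes values in $P$. With $H=F+\tilde\gamma\psi$, the system reads
\begin{equation}\label{system}
\omega_\phi^2=\chi_\psi^2=e^{H-\tilde\gamma\psi}\omega_0^2,\qquad
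\Delta_{\omega_\phi}H=\Lambda_{\omega_\phi}\big(\Ric(\omega_0)-\tilde\gamma\chi_0\big)-R.
\end{equation}

The measure $\chi_\psi^2$ has bounded entropy. So $\psi$ lies in a compact set of potentials of finite energy \cite{BBEGZ}. Such potentials have zero Lelong numbers, and the uniform Skoda theorem \cite{Z} bounds $\int e^{-p\psi}\omega_0^2$ for every $p$.

We may thus apply (CC) with $\alpha=\tilde\gamma\chi_\psi$ and $f=\tilde\gamma\psi$, for every large $p$. By the $L^p$ theory and the Sobolev embedding, $H$ is bounded in $C^{0,a'}$ and $\phi$ is bounded in $C^{1,a'}$, for every $a'<1$.

The density of $\chi_\psi^2$ is now bounded in $L^2$. By Ko{\l}odziej's theorem \cite{Ko}, $\psi$ is bounded in $C^{0,a}$ for some $a>0$, and hence so is $F$. By (LLZ), $\phi$ is bounded in $C^{2,a}$. In particular $\omega_\phi$ is uniformly equivalent to $\omega_0$. Schauder estimates for the second equation in \eqref{system} then bound $H$ in $C^{2,a}$.

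Next, the Aubin--Yau inequality gives
\begin{align*}
\Delta_{\chi_\psi}\log\Lambda_{\chi_0}\chi_\psi&\geq\frac{\Delta_{\chi_0}(H-\tilde\gamma\psi)}{\Lambda_{\chi_0}\chi_\psi}-C\Lambda_{\chi_\psi}\chi_0\\
&\geq-\tilde\gamma-C'\Lambda_{\chi_\psi}\chi_0.
\end{align*}
Here we used $\Delta_{\chi_0}\psi\leq\Lambda_{\chi_0}\chi_\psi$ and $(\Lambda_{\chi_0}\chi_\psi)^{-1}\leq\Lambda_{\chi_\psi}\chi_0$. At a maximum point of $\log\Lambda_{\chi_0}\chi_\psi-(C'+1)\psi$, this bounds $\Lambda_{\chi_\psi}\chi_0$. Since $F$ and $\psi$ are bounded, $\Lambda_{\chi_0}\chi_\psi$ is then bounded everywhere.

So $\psi$ is bounded in $C^{1,a'}$ for all $a'<1$, and in $C^{2,a}$ by (LLZ). The two Monge--Amp\`ere equations in \eqref{system} now bound $\phi$ and $\psi$ in $C^{4,a}$, and the last equation bounds $H$ in $C^{4,a}$. Iterating gives all higher bounds.
\end{proof}

\section{Openness and symmetries}\label{secOpen}

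This Section collects the facts about \eqref{main}, valid in every dimension, that were used above. Recall that for fixed $\omega$, the dHYM equation has at most one solution in a given class, by the maximum principle \cite{JY}. So an element of $G$ preserving $\omega$ also preserves $B$.

\begin{lemma}[cf.\ \cite{SS}]\label{fut}
The functions $\ell_s,\ell_r$ depend only on $[\omega]$ and $[B]$. A $T$-invariant solution of \eqref{main} has $\xi=(\ell_s-\gamma\ell_r)(m_\omega)$.
\end{lemma}

\begin{proof}
For $\ell_s$ this is classical \cite{FM}. Let $h$ and $h_B$ be Hamiltonians of an element of $\operatorname{Lie}T$ with respect to $\omega$ and $B$, where $h$ has mean zero. For a dHYM pair,
\[
\int_Xh\,r\,\omega^n=\Rea e^{-\ii\hth}\int_X(h+\ii h_B)(\omega+\ii B)^n.
\]
The right hand side is unchanged by adding a real constant to $h_B$. It comes from the integral of an equivariantly closed form, so it does not depend on the representatives. This proves the claim for $\ell_r$. Finally, a real $T$-invariant holomorphy potential lies in $m_\omega^*\Aff$, because $T$ is maximal.
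\end{proof}

For an arbitrary pair $(\omega,B)$, put
\[
w=e^{-\ii\hth}\frac{(\omega+\ii B)^n}{\omega^n},\qquad \xi=s(\omega)-\gamma\Rea w,\qquad I=\Imm w.
\]
At a dHYM pair, let $\dot\xi$ and $\dot I$ be the variations in the direction $(\ddb f,\ddb g)$, extended complex linearly in $(f,g)$. We use unitary frames in which $B$ is diagonal, with eigenvalues $\lambda_j$. Define
\[
\mathbb L(f,g)=\Big(-\dot\xi+\sum_j\xi_jf_{\bar j},\ -\gamma\dot I\Big).
\]

\begin{lemma}[cf.\ \cite{Sc}]\label{hess}
The operator $\mathbb L$ is formally self-adjoint on pairs of complex functions, and
\[
\langle\mathbb L(f,g),(f,g)\rangle_{L^2}=\int_X\Big(|\cD f|^2+\gamma\sum_j\frac{r}{1+\lambda_j^2}\,|g_{\bar j}-\lambda_jf_{\bar j}|^2\Big)\omega^n.
\]
\end{lemma}

\begin{proof}
Put $a_j=r/(1+\lambda_j^2)$. For real $f,g$ we have
\[
\dot w=r\sum_j\frac{f_{j\bar j}+\ii g_{j\bar j}}{1+\ii\lambda_j}-r\Delta f,
\]
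and so
\[
\Rea\dot w=\sum_ja_j(f_{j\bar j}+\lambda_jg_{j\bar j})-r\Delta f,\qquad \dot I=\sum_ja_j(g_{j\bar j}-\lambda_jf_{j\bar j}).
\]
The tensors with eigenvalues $a_j$ and $\lambda_ja_j$ are divergence free. Indeed, up to sign they represent the real and imaginary parts of the closed form $ne^{-\ii\hth}(\omega+\ii B)^{n-1}$. We also have the standard formula $\dot s=-\cD^*\cD f+\sum_js_jf_{\bar j}$.

Now pair $\mathbb L(f,g)$ with $(f',g')$, integrate by parts, and use $r-a_j=\lambda_j^2a_j$. The result is
\[
\int_X\Big(\langle\cD f,\cD f'\rangle+\gamma\sum_ja_j(g_{\bar j}-\lambda_jf_{\bar j})\overline{(g'_{\bar j}-\lambda_jf'_{\bar j})}\Big)\omega^n.\qedhere
\]
\end{proof}

\begin{prop}\label{open}
For fixed $[\omega]$, the set of $(\gamma,[B])$ for which \eqref{main} has a $T$-invariant solution is open in $[0,\infty)\times H^{1,1}(X,\R)$.
\end{prop}

\begin{proof}
Take a solution as the reference pair. On the spaces of Section \ref{secAll}, consider the map
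\[
(\phi,\psi,l,a)\mapsto\big(\xi-l(m_\phi),\ I-a\big),
\]
where $\psi$ is now the potential of $B$. It depends smoothly on $(\gamma,[B])$. Since $\int I\,\omega^n=0$, its zeros near the reference pair have $a=0$ and solve \eqref{main}. They are smooth, as in Section \ref{secAll}.

Modulo compact operators, the differential is triangular, and its diagonal entries are elliptic of index zero. So it is enough to prove that it is injective.

Let $(f,g,\dot l,\dot a)$ be in the kernel. As $\dot I$ is a divergence, $\dot a=0$. Then $\mathbb L(f,g)=(-\dot l(m_\omega),0)$. Since $f$ is orthogonal to $m_\omega^*\Aff$, Lemma \ref{hess} gives $\cD f=0$. Hence $f\in m_\omega^*\Aff$, and so $f=0$. Now $\dot I=0$ gives $g=0$, and finally $\dot l=0$. The implicit function theorem concludes the proof.
\end{proof}

\begin{prop}\label{sym}
Every solution of \eqref{main} becomes $T$-invariant after pullback by an element of $G$. If $\xi$ is constant, the solution is invariant under a maximal compact subgroup of $G$.
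\end{prop}

\begin{proof}
We follow Calabi's argument \cite{Ca}; here $J$ denotes the complex structure. Let $Z$ be the identity component of the centraliser in $G$ of the Killing field $J\nabla\xi$. Let $K\subset Z$ be the identity component of the subgroup preserving $\omega$.

Take $v=\nabla^{1,0}f\in\operatorname{Lie}Z$. The function $J\nabla\xi(f)$ is constant and has mean zero, so it vanishes. The field $v$ has a potential with respect to every K\"ahler form, in particular $\omega+\epsilon B$. So there is $g$ with $g_{\bar j}=\lambda_jf_{\bar j}$. By Lemma \ref{hess}, $\mathbb L(f,g)=0$.

The difference between $\mathbb L(f,g)$ and $\overline{\mathbb L(\bar f,\bar g)}$ is a multiple of $(J\nabla\xi(f),0)$, which is zero. Thus $\mathbb L(\bar f,\bar g)=0$, and Lemma \ref{hess} gives $\cD\bar f=0$. So $\Rea f$ and $\Imm f$ are Killing potentials, and
\[
\operatorname{Lie}Z=\operatorname{Lie}K\oplus J\operatorname{Lie}K.
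\]
A nonzero element of $J\operatorname{Lie}K$ is a gradient field, so its flow is not contained in a compact group. Hence $K$ is a maximal compact subgroup of $Z$. It preserves $B$, by uniqueness of dHYM solutions.

If $\xi$ is constant, then $Z=G$. In general, a maximal compact torus of $G$ containing the flow of $J\nabla\xi$ lies in $Z$, and is therefore conjugate to a subgroup of $K$. All maximal compact tori of $G$ are conjugate to $T$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AGG} L. \'Alvarez-C\'onsul, M. Garcia-Fernandez, O. Garc\'ia-Prada, Coupled equations for K\"ahler metrics and Yang--Mills connections, Geom. Topol. 17 (2013).
\bibitem{AJL} V. Apostolov, S. Jubert, A. Lahdili, Weighted K-stability and coercivity with applications to extremal K\"ahler and Sasaki metrics, Geom. Topol. 27 (2023).
\bibitem{BB} R. Berman, B. Berndtsson, Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics, J. Amer. Math. Soc. 30 (2017).
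\bibitem{BBEGZ} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on log Fano varieties, J. Reine Angew. Math. 751 (2019).
\bibitem{Bu} N. Buchdahl, On compact K\"ahler surfaces, Ann. Inst. Fourier 49 (1999).
\bibitem{Ca} E. Calabi, Extremal K\"ahler metrics II, in Differential geometry and complex analysis, Springer, 1985.
\bibitem{Ch} X. Chen, On the lower bound of the Mabuchi energy and its application, Int. Math. Res. Not. (2000).
\bibitem{CC} X. Chen, J. Cheng, On the constant scalar curvature K\"ahler metrics (III): general automorphism group, arXiv:1801.05907. Published as part of J. Amer. Math. Soc. 34 (2021), 937--1009; we use the arXiv numbering.
\bibitem{CTW} J. Chu, V. Tosatti, B. Weinkove, On the $C^{1,1}$ regularity of geodesics in the space of K\"ahler metrics, Ann. PDE 3 (2017).
\bibitem{DP} V. Datar, V. Pingali, On coupled constant scalar curvature K\"ahler metrics, J. Symplectic Geom. 18 (2020).
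\bibitem{Do} S. Donaldson, Scalar curvature and stability of toric varieties, J. Differential Geom. 62 (2002).
\bibitem{FM} A. Futaki, T. Mabuchi, Bilinear forms and extremal K\"ahler vector fields associated with K\"ahler classes, Math. Ann. 301 (1995).
\bibitem{FS1} A. Futaki, J. Shi, K-energy for the coupled constant scalar curvature K\"ahler equation, I: Slope formula and semistability, arXiv:2610.34145.
\bibitem{FS2} A. Futaki, J. Shi, K-energy for the coupled constant scalar curvature K\"ahler equation, II: Coercivity and uniform K-stability, arXiv:2612.17127.
\bibitem{JY} A. Jacob, S.-T. Yau, A special Lagrangian type equation for holomorphic line bundles, Math. Ann. 369 (2017).
\bibitem{Ko} S. Ko{\l}odziej, H\"older continuity of solutions to the complex Monge--Amp\`ere equation with the right-hand side in $L^p$: the case of compact K\"ahler manifolds, Math. Ann. 342 (2008).
\bibitem{La} A. Lahdili, Convexity of the weighted Mabuchi functional and the uniqueness of weighted extremal metrics, arXiv:2007.01345.
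\bibitem{Lam} A. Lamari, Le c\^one k\"ahl\'erien d'une surface, J. Math. Pures Appl. 78 (1999).
\bibitem{LS} C. LeBrun, S. Simanca, Extremal K\"ahler metrics and complex deformation theory, Geom. Funct. Anal. 4 (1994).
\bibitem{LLZ} C. Li, J. Li, X. Zhang, A $C^{2,\alpha}$ estimate of the complex Monge--Amp\`ere equation, J. Funct. Anal. 275 (2018).
\bibitem{RT} J. Ross, R. Thomas, An obstruction to the existence of constant scalar curvature K\"ahler metrics, J. Differential Geom. 72 (2006).
\bibitem{Sc} C. Scarpa, A K-energy functional for complexified K\"ahler classes, arXiv:2307.09904.
\bibitem{SS} C. Scarpa, J. Stoppa, Special representatives of complexified K\"ahler classes, arXiv:2209.14157.
\bibitem{SchS} E. Schlitzer, J. Stoppa, Deformed Hermitian Yang--Mills connections, extended gauge group and scalar curvature, arXiv:1911.10852.
\bibitem{TY} G. Tian, S.-T. Yau, K\"ahler--Einstein metrics on complex surfaces with $C_1>0$, Comm. Math. Phys. 112 (1987).
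\bibitem{Y} S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation I, Comm. Pure Appl. Math. 31 (1978).
\bibitem{Z} A. Zeriahi, Volume and capacity of sublevel sets of a Lelong class of plurisubharmonic functions, Indiana Univ. Math. J. 50 (2001).
\end{thebibliography}

\end{document}
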